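\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{defi}{Definition}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\F}{{\mathbb{F}}}
\newcommand{\K}{{\mathcal{K}}}
\DeclareMathOperator{\inte}{int}

\begin{document}
\title{Products of plane continua and the fixed point property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every product of simply connected plane continua has the fixed point property, and that so does the cone over such a product. This answers Bing's question on cylinders over plane continua for all arcwise connected continua.
\end{abstract}

\maketitle

\section{Introduction}

In 1969 Bing asked the following question: if a plane continuum $M$ has the fixed point property, must the cylinder $M\times[0,1]$ have it as well? (See Question 10 in \cite{bing}.) It is a planar case of Kuratowski's problem \cite{kur} on whether the property passes to products.

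Outside the plane the answer is no \cite{knill}, even for one-dimensional continua \cite{sob}. Cones can fail to have the property already when the base is a circle with a spiral \cite{knill}, or a tree-like continuum \cite{ill}. In the plane, the property can be destroyed by attaching a disc along an arc \cite{hp}. In the positive direction, products of chainable continua have the property \cite{dyer}, and Cauty's preprint \cite{cauty} treats dendroids. The closest earlier result is due to Ma\'nka \cite{manka}, who answered Bing's question for plane $\lambda$-dendroids, that is, for hereditarily decomposable and hereditarily unicoherent plane continua. All these positive results concern tree-like continua.

We consider arcwise connected plane continua, which may separate the plane and may have interior. Such a continuum is called {\it simply connected} if its fundamental group is trivial. Hagopian proved that an arcwise connected plane continuum has the fixed point property if and only if it is simply connected \cite{hag96}. This class contains the arcwise connected non-separating plane continua, and also the uniquely arcwise connected ones, treated earlier in \cite{hag79}. Planarity is essential for these theorems \cite{young}. As far as we know, the cylinder and the cone were open even for uniquely arcwise connected plane continua; see \cite{hag07} for a survey of these problems.\\

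\noindent
{\bf Theorem A.}
{\em Every product of simply connected plane continua has the fixed point property.}\\

Together with the converse half of Hagopian's theorem, this shows that a product of arcwise connected plane continua has the fixed point property if and only if each factor has it. So the questions of Bing and Kuratowski have a positive answer in this class. Taking countably many factors equal to $[0,1]$, we also obtain the property for $M\times Y$, where $M$ is a simply connected plane continuum and $Y$ is any compact metric absolute retract. The case of one factor is a new proof of the main half of Hagopian's theorem. We do not address Bing's question for continua that are not arcwise connected.

The proof rests on Theorem \ref{chain}, which says that at each scale the chains of a simply connected plane continuum can be moved into a finite complex by a small displacement. The Warsaw circle illustrates this: all the late oscillations of its ray can be folded onto an early one. A ray that spirals around a triod cannot be folded in this way. But the triod could not be joined to the origin of such a ray without crossing the spiral. Proposition \ref{wander} turns this remark into a bound on the complexity of disjoint arcs in any arcwise connected plane continuum. The same method applies to cones:\\

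\noindent
{\bf Theorem B.}
{\em The cone over any product of simply connected plane continua has the fixed point property.}\\

Several ideas come from earlier work. Complexity is measured with Minc's derivative of a simplicial map. Lemma \ref{tree} is a version of his result on factoring through arcs \cite{minc94}, and the use of the derivative for plane embeddings goes back to \cite{minc97} and \cite{sko}. Lemma \ref{few} is a finite relative of Moore's triod theorem \cite{moore}. The category argument in Proposition \ref{wander} is in the spirit of Krasinkiewicz's work on internal composants \cite{kra}. Treating products through small chain maps is the method of \cite{dyer}.

\section{Walks in the plane.}

This section contains the combinatorial tools. Self-maps play no role in it.

\subsection{Derivatives.}

Let $\Gamma$ be a finite graph without loops or multiple edges, with a cyclic order on the edges at each vertex. A {\it $\Gamma$-graph} is a graph with a homomorphism to $\Gamma$, sending vertices to vertices and edges to edges. The image of a vertex or an edge is its {\it label}. Maps between $\Gamma$-graphs are homomorphisms that preserve labels. A {\it walk} is a $\Gamma$-graph whose underlying graph is a finite path, and a {\it walk in} $G$ is a map from a walk to $G$. A {\it fork} is a vertex whose edges carry at least three different labels.

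Let $\Gamma'$ be the line graph of $\Gamma$. Its vertices are the edges of $\Gamma$, and two of them are adjacent if they have a common end. The edges of $\Gamma'$ at $e$ are given the cyclic order in which the neighbours of $e$ appear around the vertex obtained by contracting $e$.

\begin{defi}
Let $G$ be a $\Gamma$-forest without forks. Its derivative is the following $\Gamma'$-graph $G'$. It has a vertex labelled $e$ for each component of the union of the closed edges of $G$ labelled $e$. It has an edge labelled $\{e,f\}$ for each vertex of $G$ at which two different labels $e$ and $f$ occur, and this edge joins the two components containing that vertex.

We say that $G$ is $k$-plain if $G,G',\ldots,G^{(k-1)}$ are successively defined and have no forks. The depth $d(W)$ of a walk $W$ is the least $k$ such that $W^{(k)}$ has no edges.
\end{defi}

The derivative of a tree is a tree, and it is empty if the tree has no edges. The derivative of a walk with $n\geq1$ edges is a walk with fewer than $n$ edges. So walks are $k$-plain for every $k$, and $d(W)$ is at most the number of edges of $W$. A map $G\to H$ between forests without forks induces a map $G'\to H'$. In particular, a subwalk of $W$ has depth at most $d(W)$.\\

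{\bf Example.}
A walk that goes back and forth in a segment with $\ell$ edges has depth at most $\ell$, however long it is. A walk that starts at the centre of a triod with three edges, and visits its ends in cyclic order $n$ times, has depth $3n$. Its derivative winds around a triangle.

\begin{lemma}\label{concat}
If $W$ consists of two walks $W_1$, $W_2$ of depth at most $m$, joined by at most one edge, then $d(W)\leq 2m+1$.
\end{lemma}

\begin{proof}
The edges of the derivative of a walk correspond to the interior vertices where the label changes. By induction, the edges of $W^{(i)}$ are those of $W_1^{(i)}$, those of $W_2^{(i)}$, and at most $i+1$ consecutive edges between them. So $W^{(m)}$ has at most $m+1$ edges.
\end{proof}

\begin{lemma}\label{tree}
Let $T$ be a finite $k$-plain tree in which any two vertices lie on a walk of depth at most $k$. Then every walk in $T$ has depth at most $k$, and $T$ admits a map to a walk with fewer than $2^{k+1}$ vertices.
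\end{lemma}

\begin{proof}
We show by induction on $i\leq k$ that any two vertices of $T^{(i)}$ lie on $W^{(i)}$, for some walk $W$ in $T$ of depth at most $k$. Given two vertices of $T^{(i+1)}$, choose an edge of $T^{(i)}$ in each of them, and a simple path containing both edges. Some $W^{(i)}$ passes through the ends of this path. As $T^{(i)}$ is a tree, $W^{(i)}$ traverses both edges, so $W^{(i+1)}$ passes through the two given vertices. It follows that $T^{(k)}$ has no edges, which gives the first assertion.

Some $T^{(i)}$ with $i\leq k$ is a single vertex. For the second assertion it is therefore enough to prove the following: if a tree $S$ without forks has an edge, and $S'$ maps to a walk with vertices $a_1,\ldots,a_\ell$, then $S$ maps to a walk with at most $2\ell+1$ vertices.

Let $e_i$ be the label of $a_i$, and let $v_i$ be the common end of $e_i$ and $e_{i+1}$. If $1<i<\ell$ and $v_{i-1}=v_i$, let $A_i$ be the walk that starts at $v_i$, runs along $e_i$ and returns. Otherwise let $A_i$ be a single edge labelled $e_i$. Concatenate these walks so that $A_i$ and $A_{i+1}$ share a vertex $b_i$ labelled $v_i$.

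A vertex of $S$ at which two labels occur is an edge of $S'$. If this edge is mapped to $a_ia_{i+1}$, send the vertex to $b_i$. Any other vertex of $S$ lies in a single vertex of $S'$. If this one is mapped to $a_i$, send the vertex to a vertex of $A_i$ with the same label. The two ends of an edge of $S$ are then sent to vertices of one $A_i$ with different labels, and any two such vertices are adjacent.
\end{proof}

\subsection{Drawings.}

Replace the vertices of $\Gamma$ by oriented discs and the edges by bands, attached according to the cyclic orders. The next definition says that a graph fits into this surface, with each vertex drawn as a tree in its disc and each edge as an arc along its band.

\begin{defi}
A finite $\Gamma$-graph $G$ is drawable if, for each edge $e$ of $\Gamma$, the edges of $G$ labelled $e$ can be given opposite linear orders at the two ends of $e$, with the following property. At a vertex $v$ of $\Gamma$, list these ordered sets in the cyclic order of the edges at $v$. Then there are no four edges in the list such that the first and the third belong to one vertex labelled $v$, and the second and the fourth to another.
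\end{defi}

Subgraphs of drawable graphs are drawable.

\begin{lemma}\label{few}
For each $k$ there is a number $q(k)$, depending only on $k$ and $\Gamma$, such that at most $q(k)$ components of any finite drawable $\Gamma$-forest fail to be $k$-plain.
\end{lemma}

\begin{proof}
Let $x\neq y$ be vertices labelled $v$ of a drawable forest $G$, both having edges labelled $e$ and edges labelled $f$. If some $e$-edge of $x$ precedes some $e$-edge of $y$, then every $f$-edge of $y$ precedes every $f$-edge of $x$. For the same reason, every $e$-edge of $x$ then precedes every $e$-edge of $y$. Thus $x$ and $y$ are ordered by $e$, and in the opposite way by $f$. Three orders of a pair cannot be pairwise opposite, so $x$ and $y$ do not share three labels. Hence the number of forks of $G$ is bounded in terms of $\Gamma$.

Next we show that if $G$ has no forks, then $G'$ is drawable. The edges of $G'$ labelled $\{e,f\}$ are the vertices of $G$ at which $e$ and $f$ occur. Order them by $f$ at the end $e$, and by $e$ at the end $f$. These orders are opposite, as we have just seen. Now let $e=vw$, and draw the part of $G$ over $v$, $e$ and $w$ in the disc formed by the discs of $v$ and $w$ and the band of $e$. The vertices of $G'$ labelled $e$ become pairwise disjoint connected sets. They reach the other bands in the orders just defined. Disjoint connected subsets of a disc cannot alternate on its boundary, so $G'$ is drawable.

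Discard the components that contain a fork, take the derivative, and repeat this $k$ times. A bounded number of components is discarded each time.
\end{proof}

\subsection{Graphs induced by plane sets.}\label{plane}

Take finitely many tiles of a tiling of $\R^2$ by regular hexagons of diameter less than $\epsilon$. Let $\Gamma$ be their adjacency graph, drawn with its vertices at their centres. Let $N$ be the union of these tiles, with a small open disc removed around each vertex of the tiling. Thicken the common sides of the tiles to thin disjoint bands in $N$. Then $N$ consists of disjoint closed discs $D_v$, one for each vertex of $\Gamma$, joined by one band for each edge. Every $D_v$ meets $\partial N$. The finitely many components of $S^2\setminus N$, including the unbounded one, are called {\it holes}.

An {\it open band} is a band without its two ends. Let $U_v$ be the union of $D_v$ and the adjacent open bands. To a set $X\subset N$ we associate a $\Gamma$-graph $R(X)$, which may be infinite:
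\begin{itemize}
\item The vertices labelled $v$ are the path components of $X\cap U_v$ that meet $D_v$.
\item The edges labelled $e$ are those path components of the part of $X$ in the open band of $e$ that contain the interior of a path in $X$ crossing the band from end to end. The ends of an edge are the two vertices that contain it.
\end{itemize}
Two distinct vertices intersect, as subsets of $X$, only if they are adjacent.

Every finite subgraph of $R(X)$ is drawable. Indeed, choose a crossing path for each edge, and order the edges by the positions of these paths in the band. Four alternating edges would produce two disjoint paths in some $U_v$ with alternating ends, contrary to the Jordan curve theorem.

A path $\gamma$ in $X$ passes from one disc to another finitely many times. The successive discs that it visits determine a walk in $R(X)$, and every walk in $R(X)$ arises from a path contained in the union of its vertices. The {\it depth} $d(\gamma)$ is the depth of the walk of $\gamma$, and is zero if $\gamma$ meets no disc. It does not depend on $X$, and it does not increase when we pass to a subpath. By Lemma \ref{concat}, a concatenation of a bounded number of paths of bounded depth has bounded depth.

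Suppose that $X$ is path connected and meets some disc. Then every point of $X$ lies in a vertex, and a point that lies in no edge lies in exactly one vertex. Define $p:X\to R(X)$ by sending such a point to that vertex. Send a point of an edge to the corresponding segment of $R(X)$, using a continuous function of the coordinate along the band that takes the first and the last third of the band to the two ends. If $x'$ is joined to $x$ by a small enough path in $X$, then either $p(x')=p(x)$, or both points lie in one edge and have close coordinates. Hence, for the CW topology on $R(X)$:

\begin{itemize}
\item[(P)] $p\circ h$ is continuous whenever $h$ is a continuous map from a locally path connected space to $X$.
\end{itemize}

Moreover, $p$ sends a loop to a loop homotopic to its walk. It follows that $R(X)$ is a tree if $X$ is simply connected.

The {\it hull} $\widehat B$ of a plane Peano continuum $B$ is the union of $B$ and its bounded complementary components. It is a non-separating Peano continuum, and hence an absolute retract \cite{borsuk}.

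\begin{lemma}\label{hulls}
Let $\{B_n\}$ be a family of Peano continua whose hulls are pairwise disjoint and contained in $N$. Assume that any two points of $B_n$ are joined in $B_n$ by a path of depth at most $k$. Then, for all but at most $q(k)$ indices $n$, every path in $\widehat B_n$ has depth at most $k$.
\end{lemma}

\begin{proof}
We may assume that the family is finite and that each hull meets some disc. Each $T_n=R(\widehat B_n)$ is a tree, and it is finite by local connectedness. The disjoint union of these trees is $R(\bigcup\widehat B_n)$, so it is drawable. By Lemma \ref{few}, all but at most $q(k)$ of them are $k$-plain.

The set $\widehat B_n\setminus B_n$ is open in the plane, so it misses $\partial N$. A path in $D_v$ from a point of $\widehat B_n$ to $\partial N$ therefore stays in $\widehat B_n$ until it meets $B_n$. Thus each vertex of $T_n$ labelled $v$ contains a point of $B_n\cap D_v$, and any two vertices of $T_n$ lie on a walk of depth at most $k$. Apply Lemma \ref{tree}.
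\end{proof}

\section{Proof of Theorem A.}

The plan is to model a simply connected plane continuum by a finite complex with trees attached. The trees cannot be neglected, since they may be infinite in number and large in diameter. We show that, outside a finite part, they fold onto walks of bounded length. Linear algebra then leaves only finitely many kinds of trees, and the Hopf trace formula applies. The first subsection is the only place where the plane topology is delicate.

\subsection{Wandering arcs.}

\begin{prop}\label{wander}
Let $X\subset\inte N$ be an arcwise connected continuum. Let $\gamma_1,\gamma_2,\ldots$ be pairwise disjoint arcs in $X$, such that each arc in $X$ meets only finitely many of them. Then the depths $d(\gamma_n)$ are bounded.
\end{prop}

\begin{proof}
Suppose not. A {\it refinement} of the sequence is a sequence of subarcs of distinct terms, taken in increasing order, whose depths tend to infinity. Refinements satisfy the same hypotheses. We will refine and discard terms without changing the notation. The word ``bounded'' always means by a constant independent of $n$.

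\medskip
{\it Step 1: a minimal limit.}
Start with a refinement, and let $O_1,O_2,\ldots$ be a countable base of the plane. At stage $j$, replace the current sequence by a refinement that misses $O_j$, if there is one. Then take a diagonal sequence whose depths tend to infinity. Passing to a subsequence, assume that it converges in the Hausdorff metric to a continuum $K\subset X$. This continuum is nondegenerate, because arcs of positive depth cross a band. We have:

\begin{itemize}
\item[(M)] If an open set $O$ meets $K$, the subarcs of the $\gamma_n$ that miss $O$ have bounded depth.
\end{itemize}

To see this, choose $O_j\subset O$ meeting $K$. If (M) failed, a refinement missing $O_j$ would have been available at stage $j$. Then almost all $\gamma_n$ would miss $O_j$, which is impossible. Property (M) persists under further refinement, and it shows that every refinement still converges to $K$.

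\medskip
{\it Step 2: three discs.}
From now on $\{i,j,l\}=\{1,2,3\}$. We claim that, after discarding finitely many $\gamma_n$, there are disjoint closed round discs $\Delta_1,\Delta_2,\Delta_3\subset\inte N$ whose interiors meet $K$, and connected sets $X_1,X_2,X_3$, such that
\begin{equation}\label{discs}
K\cap\Delta_i\subset\overline{X_i},\qquad X_i\cap(\Delta_j\cup\Delta_l)=\emptyset,\qquad X_i\cap\gamma_n=\emptyset\ \text{ for all } n.
\end{equation}

Assume first that some arc $\beta\subset X$ contains a nonempty relatively open subset of $K$. Choose three points of this subset, and disjoint subarcs $X_i$ of $\beta$ that are neighbourhoods of them in $\beta$. Small enough discs $\Delta_i$ around the three points satisfy $K\cap\Delta_i\subset\beta\cap\Delta_i\subset X_i$. As $\beta$ meets only finitely many $\gamma_n$, the claim follows.

Otherwise every arc of $X$ meets $K$ in a set that is nowhere dense in $K$. Fix $o\in X$, and join each $y\in K$ to $o$ by an arc $\alpha_y\subset X$ (a point if $y=o$). Start with any three disjoint discs in $\inte N$ whose interiors meet $K$, and do the following for $i=1,2,3$ in turn. For each $y\in K\cap\inte\Delta_i$ choose:
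\begin{itemize}
\item discs $\Delta_j'\subset\Delta_j$ and $\Delta_l'\subset\Delta_l$ with rational centres and radii, which miss $\alpha_y$ and whose interiors meet $K$;
\item an integer beyond which all the $\gamma_n$ miss $\alpha_y$.
\end{itemize}
There are countably many possible choices. By Baire's theorem, one choice is made by a set $Y$ of points that is dense in a nonempty open subset of $K\cap\inte\Delta_i$. Replace $\Delta_j$ and $\Delta_l$ by the chosen discs. Replace $\Delta_i$ by a smaller disc whose interior meets $K$ and for which $K\cap\Delta_i\subset\overline Y$. Put $X_i=\bigcup_{y\in Y}\alpha_y$, and discard the $\gamma_n$ up to the chosen integer. Now (\ref{discs}) holds for this $i$, and it remains true when the discs are made smaller. The claim is proved.

\medskip
{\it Step 3: disjoint strips.}
An {\it $i$-crossing} is an arc from $\Delta_j$ to $\Delta_l$ that meets these two discs only at its ends. An {\it $i$-strand} is an $i$-crossing that lies in some $\gamma_n$ and meets $\Delta_i$. Each $\gamma_n$ contains finitely many strands, and strands have bounded depth by (M). A subarc of $\gamma_n$ that is minimal among those meeting all three discs is a strand. So, again by (M), the subarcs that contain no strand have bounded depth.

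Fix $i$. Three disjoint $i$-strands cut the annulus between $\Delta_j$ and $\Delta_l$ into three regions. One region contains $X_i$, so one of the three strands misses $\overline{X_i}$. After discarding at most two arcs $\gamma_n$, no $i$-strand meets $\overline{X_i}$. If some $i$-strand remains, cut the annulus along it and discard the arc that contains it. The $i$-crossings in the remaining arcs have disjoint interiors, so they are ordered from left to right. The set $X_i$ lies on one side of each of them. For an $i$-strand, this side is a neighbourhood of the compact set $K\cap\Delta_i$, by (\ref{discs}). Since the sets $\gamma_m\cap\Delta_i$ accumulate only on $K\cap\Delta_i$, we obtain:

\begin{itemize}
\item[(S)] Given an $i$-strand, all the $i$-strands of $\gamma_m$ lie on the same side of it as $X_i$, provided that $m$ is large.
\end{itemize}

The strands fall into six families, according to the value of $i$ and the side on which $X_i$ lies. Examine the families in turn. If the subarcs containing no member of the family under examination have unbounded depth, refine the sequence to such subarcs. This cannot happen six times, since the resulting arcs would contain no strand. We thus find a family $\mathcal F$ such that:

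\begin{itemize}
\item[(F)] The subarcs that contain no member of $\mathcal F$ have bounded depth.
\end{itemize}

By symmetry, assume that $\mathcal F$ consists of the $1$-strands that have $X_1$ on their right. By (F) and (S) we may pass to a subsequence such that every $\gamma_n$ contains members of $\mathcal F$, and these lie to the left of those in $\gamma_m$ whenever $n<m$. Let $S_n$ be the closed region between the leftmost and the rightmost member of $\mathcal F$ in $\gamma_n$. It is a closed Jordan domain, or an arc if there is only one member. The sets $S_n$ are pairwise disjoint. After discarding finitely many $n$ they have two more properties:

\begin{enumerate}
\item[(a)] $S_n\subset N$, and the paths in $S_n$ have bounded depth.
\item[(b)] If $m\neq n$, then $\gamma_m\cap S_n$ contains no $1$-crossing.
\end{enumerate}

For (a), note that $\partial S_n\subset N$, so $S_n$ contains or misses each hole. Hence all but finitely many $S_n$ lie in $N$, and these are the hulls of their boundaries. Each boundary consists of at most two strands and two subarcs of $\partial\Delta_2$ and $\partial\Delta_3$. All of these have bounded depth, so Lemma \ref{hulls} applies.

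For (b), let $\lambda\subset\gamma_m\cap S_n$ be a $1$-crossing with $m\neq n$. It lies strictly between two members of $\mathcal F$ in $\gamma_n$. By the ordering it is not a member of $\mathcal F$, although $X_1$ is on its right. So $\lambda$ misses $\Delta_1$. If such crossings existed for two values of $n$, they would cut the annulus into two regions, each containing a $1$-strand. The disc $\Delta_1$ would meet both regions and miss the two crossings, which is impossible. So (b) fails for at most one $n$.

By (F), each point of $\gamma_n$ is joined to a member of $\mathcal F$ by a subarc of bounded depth. Using (a), fix $k$ such that every concatenation of two such subarcs and one path in $S_n$ has depth at most $k$. Put $r=q(k)+1$.

\medskip
{\it Step 4: disjoint hulls.}
Call a Peano continuum {\it admissible} if it meets only finitely many $\gamma_n$. Fix $y_0\in K\cap\inte\Delta_2$. Join a point of each hole to a nearest point of $X$ by a segment, and then to $y_0$ by an arc in $X$. This gives an admissible continuum $Z_1$ that contains $y_0$ and meets every hole.

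Let $C$ be a circle that separates $\Delta_2$ from $\Delta_3$. If $Z$ is admissible, then $Z\cap S_n\cap C=\emptyset$ for large $n$. Indeed, by local connectedness only finitely many components of $Z\setminus(\Delta_2\cup\Delta_3)$ meet $C$. When $\gamma_n$ misses $Z$, each of them is contained in $S_n$ or disjoint from it, and the $S_n$ are pairwise disjoint.

Choose $n_1<\cdots<n_r$ and admissible continua $Z_1\subset\cdots\subset Z_r$ inductively. Given $Z_s$, take $n_s$ so large that:
\begin{itemize}
\item $d(\gamma_{n_s})>k$;
\item $\gamma_{n_s}\cap Z_s=\emptyset$ and $Z_s\cap S_{n_s}\cap C=\emptyset$;
\item $\gamma_{n_s}$ is closer to $y_0$ than $\partial\Delta_2$ is, and closer than each $\gamma_{n_t}$ with $t<s$.
\end{itemize}
Then let $Z_{s+1}$ be the union of $Z_s$, of $\gamma_{n_s}$, and of an arc in $X$ from $\gamma_{n_s}$ to $y_0$.

The set $E_s=Z_s\cup\gamma_{n_{s+1}}\cup\cdots\cup\gamma_{n_r}$ is a disjoint union of compact sets, and it misses $\gamma_{n_s}$. By (b) and the choice of $n_s$, no continuum in $E_s\cap S_{n_s}$ joins $\Delta_2$ to $\Delta_3$. If the two extreme members of $\mathcal F$ in $\gamma_{n_s}$ are disjoint, then $S_{n_s}$ is a quadrilateral with these as opposite sides. By the usual duality in a square, they are joined by an arc $\kappa_s\subset S_{n_s}\setminus E_s$. If they are not disjoint, let $\kappa_s$ be a common point. In both cases $\kappa_s$ meets every member of $\mathcal F$ in $\gamma_{n_s}$.

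Put $B_s=\gamma_{n_s}\cup\kappa_s$. By the choice of $k$, any two points of $B_s$ are joined in $B_s$ by a path of depth at most $k$. The Peano continua $B_s$ are pairwise disjoint, because the $S_n$ are disjoint and $E_s$ contains every $\gamma_{n_t}$ with $t\neq s$.

Let $\Omega_s$ be the component of $S^2\setminus B_s$ that contains $Z_s$. It contains every hole, so $\widehat B_s=S^2\setminus\Omega_s\subset N$. It also contains $B_t$ for every $t\neq s$. For $t<s$ this holds because $\gamma_{n_t}\subset Z_s$. For $t>s$, a shortest segment from $y_0$ to $\gamma_{n_t}$ lies in $\inte\Delta_2$ and misses $\gamma_{n_s}$, so it misses $B_s$.

Consequently the $r$ hulls $\widehat B_s$ are pairwise disjoint and contained in $N$. Since $r>q(k)$, Lemma \ref{hulls} gives $d(\gamma_{n_s})\leq k$ for some $s$. This is a contradiction.
\end{proof}

\subsection{Construction of the complex.}

Let $M$ be a simply connected plane continuum and let $\epsilon>0$. The hull of any Peano continuum $B\subset M$ lies in $M$. Otherwise a simple closed curve in $B$ would surround a point outside $M$, and would be essential in $M$.

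As $\partial M$ is nowhere dense, the tiling of Subsection \ref{plane} can be translated so that it has no vertex on $\partial M$. Take finitely many tiles whose union contains $M$ in its interior. Choose a small $\rho>0$ such that the closed disc of radius $\rho$ about each vertex of the tiling lies in $\inte M$ or misses $M$. Define $N$ by removing the discs of radius $\rho/2$, and let $X$ be obtained from $M$ by removing the open discs of radius $\rho$. Then $X$ is an arcwise connected continuum in $\inte N$.

The boundary of each disc removed from $M$ is a circle in $X$ whose walk is a triangle. Let $\K$ be the complex obtained from $R(X)$ by attaching a $2$-cell along each of these triangles. The label of such a cell is the corresponding triangle of $\Gamma$. Extend $p$ over each removed disc as a continuous map into its closed $2$-cell. This gives $p:M\to\K$, still with property (P).

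Every loop in $\K$ is homotopic to the image under $p$ of a loop in $M$. So $\K$ is simply connected. The $2$-cells lie over distinct triangular faces of the plane graph $\Gamma$, so $\K$ has no nonzero $2$-cycles. Thus $\K$ is acyclic. Chains and homology will always have coefficients in $\F_2$.

A {\it base} is a finite connected subcomplex $L\subset\K$ that contains all the $2$-cells. Every finite subcomplex lies in a base. The graph $\K/L$ is simply connected. Therefore $\K$ consists of $L$ and of disjoint trees, each joined to $L$ by exactly one edge. In particular every base is acyclic.

Define a continuous map $j:\K\to M$ as follows. Send a vertex to one of its points, and an edge to a path in the union of its two ends. Extend over each $2$-cell inside the hull of the image of its boundary. For a cell $\sigma$, both $j(\overline\sigma)$ and $p^{-1}(\overline\sigma)$ lie in the $2\epsilon$-neighbourhood of its label, which is convex. Labels have diameter at most $\epsilon$. Hence:

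\begin{itemize}
\item[(L)] If the label of $\sigma$ is a face of the label of $\sigma''$, and if $z\in\overline\sigma$ and $p(x)\in\overline{\sigma''}$, then $|j(z)-x|\leq6\epsilon$.
\end{itemize}

Here and below, a cell counts as one of its own faces.

\subsection{Properties of the complex.}

\begin{prop}\label{core}
There are a base $L_0$ and an integer $k$ such that every finite tree in $\K$ disjoint from $L_0$ admits a map to a walk with fewer than $2^{k+1}$ vertices.
\end{prop}

\begin{proof}
We first find a base $L$ and an integer $k$ such that all simple paths disjoint from $L$ have depth at most $k$. Suppose that there are none. A simple path disjoint from a base has at most three vertices within distance $2$ of that base, and they are consecutive. By Lemma \ref{concat}, there are then simple paths of arbitrarily large depth at distance at least $3$ from any given base. So we can choose simple paths $J_1,J_2,\ldots$, disjoint from a fixed base and at mutual distances at least $3$, with $d(J_n)\to\infty$.

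Take a path in $X$ that has walk $J_n$ and lies in the union of the vertices of $J_n$. Let $\gamma_n$ be an arc in it with the same ends. The walk of $\gamma_n$ is a walk in $J_n$ from one end to the other, so $d(\gamma_n)\geq d(J_n)$ by Lemma \ref{tree}. A vertex that meets $\gamma_n$ is within distance $1$ of $J_n$. Hence each vertex meets at most one $\gamma_n$, and in particular these arcs are pairwise disjoint. Any arc in $X$ is covered by finitely many vertices, since their traces on it are relatively open. It therefore meets only finitely many $\gamma_n$. This contradicts Proposition \ref{wander}.

Next, there is a base $L_0\supset L$ such that every finite tree disjoint from $L_0$ is $k$-plain. Otherwise we could choose, one after another, $q(k)+1$ disjoint finite trees that are not $k$-plain. Their union is drawable, contrary to Lemma \ref{few}. Now apply Lemma \ref{tree}.
\end{proof}

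We need Gabriel's theorem for quivers of type $A$ (\cite{gab}; see also \cite{cds}, where it is applied to maps to an interval). It says that a finite-dimensional representation of a linear quiver, with any orientation of the arrows, is a direct sum of {\it interval representations}. An interval representation has one-dimensional spaces at a set of consecutive nodes, identity maps between them, and zero elsewhere.

\begin{thm}\label{chain}
There is a base $L$ with the following property. For every base $L'\supset L$ there is a chain map $\tau:C_*(L')\to C_*(L)$ that preserves the augmentation and sends each cell to a sum of cells with the same label.
\end{thm}

\begin{proof}
A {\it branch} is a finite tree $T\subset\K$ disjoint from $L_0$, together with an edge $E$ from a vertex $t$ of $T$ to a vertex $b$ of $L_0$. For each branch, fix a map from $T$ to a walk $A$ as in Proposition \ref{core}.

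Consider the linear quiver whose nodes are the vertices and the edges of $A$, with an arrow from each edge to each of its ends. Attach to each node the space spanned by the cells of $T$ over it. Attach to each arrow the map that sends an edge of $T$ to the appropriate end. This makes $C_*(T)$ a representation of the quiver. A morphism between two such representations over the same $A$ is a chain map that preserves labels.

Write $C_*(T)=\bigoplus_I I\otimes\F_2^{m_I}$, where $I$ runs over the interval representations. The vertex $t$ belongs to the space at one node, where each $I$ has dimension at most one. After a change of basis in each $\F_2^{m_I}$, it lies in a direct summand $S$ that contains each $I$ at most once. Fix such an $S$. The {\it type} of the branch consists of $b$, the label of $E$, the walk $A$, and the isomorphism class of the pair $(S,t)$. There are finitely many types. Choose one branch of each type, and let $L$ be the union of these branches with $L_0$.

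A base $L'\supset L$ consists of $L_0$ and finitely many branches with disjoint trees. Let $\tau$ be the identity on $C_*(L_0)$. For one of these branches $(T,E)$, let $(T^*,E^*)$ be the chosen branch of the same type. Put $\tau E=E^*$, and define $\tau$ on $C_*(T)$ as the composition
$$
C_*(T)\longrightarrow S\cong S^*\longrightarrow C_*(T^*).
$$
This sends $t$ to $t^*$, so $\tau\partial E=b+t^*=\partial\tau E$. Thus $\tau$ is a chain map, and it preserves labels. It preserves the augmentation because it fixes a vertex and $L'$ is connected.
\end{proof}

\subsection{Existence of fixed points.}

\begin{lemma}\label{trace}
Let $L$ and $L'$ be finite regular cell complexes with labelled cells, with $L$ acyclic. Let $\tau:C_*(L')\to C_*(L)$ be a chain map that preserves the augmentation and the labels, and let $h:L\to L'$ be continuous. Then there are a cell $\sigma$ of $L$ and a point $z\in\overline\sigma$ such that the open cell containing $h(z)$ has a face with the same label as $\sigma$.
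\end{lemma}

\begin{proof}
Choose a cellular approximation $h_1$ of $h$ that maps each closed cell $\overline\sigma$ into the smallest subcomplex containing $h(\overline\sigma)$. The chain map $\tau h_{1\#}$ has Lefschetz number $1$. By the Hopf trace formula, some cell $\sigma$ occurs in $\tau h_{1\#}\sigma$. So $h_{1\#}\sigma$ contains a cell with the label of $\sigma$. This cell is a face of an open cell that meets $h(\overline\sigma)$.
\end{proof}

Let $M_1,\ldots,M_m$ be simply connected plane continua, and let $F$ be a continuous self-map of $P=M_1\times\cdots\times M_m$. Given $\epsilon>0$, construct $\K_i$, $p_i$, $j_i$ and the base $L_i$ of Theorem \ref{chain} for each factor. Put $L=\prod L_i$, $p=\prod p_i$ and $j=\prod j_i$. Label the cells of a product by the tuples of labels of their factors.

By (P), each coordinate of $h=pFj:L\to\prod\K_i$ is continuous. Its image is compact, so it lies in a base $L_i'\supset L_i$. Put $L'=\prod L_i'$, and let $\tau:C_*(L')\to C_*(L)$ be the tensor product of the chain maps given by Theorem \ref{chain}. As $L$ is acyclic, Lemma \ref{trace} provides a point $z\in L$. By (L), each coordinate of $F(j(z))$ is within $6\epsilon$ of the corresponding coordinate of $j(z)$. Since $\epsilon$ is arbitrary and $P$ is compact, $F$ has a fixed point.

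Finally let $P$ be an arbitrary product, and fix a point in each factor. For a finite set $\Lambda$ of indices, let $r_\Lambda$ be the retraction of $P$ that replaces the coordinates outside $\Lambda$ by these points. Its image is a finite product, so $r_\Lambda F$ has a fixed point $x_\Lambda$. Any cluster point of the net $(x_\Lambda)$ is fixed by $F$. This proves Theorem A. \qed

\section{Proof of Theorem B}

We recall the statement.\\

\noindent
{\bf Theorem B.} {\em The cone over any product of simply connected plane continua has the fixed point property.}\\

Write $CP=(P\times[0,1])/(P\times\{1\})$, and call the second coordinate the {\it height}. A map into $CP$ may pass through the apex, where the first coordinate is undefined. For this reason we collapse a neighbourhood of the apex before applying $p$.

\begin{proof}
Taking the cones of the retractions $r_\Lambda$ reduces the theorem to finite products, as above. So let $P$ be a finite product, let $F:CP\to CP$ be continuous, and let $0<\epsilon<1$. Take $L$, $p$ and $j$ as in the previous section, and define
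$$
\tilde\jmath\,[z,t]=[j(z),t],\qquad \tilde p\,[x,t]=[p(x),\min(t+\epsilon,1)].
$$
Here $\tilde p$ sends the apex to the apex. Put $h=\tilde pF\tilde\jmath$.

Consider the open subset of $CL$ on which $F\tilde\jmath$ has height less than $1$. It is locally path connected, so by (P) the composition of $p$ with the first coordinate of $F\tilde\jmath$ is continuous there. This composition sends the compact set where the height is at most $1-\epsilon$ into a product $L'$ of bases containing $L$. Outside that compact set, $h$ is constant and equal to the apex. Hence $h$ is a continuous map from $CL$ to $CL'$.

Subdivide $[0,1]$ into intervals of length less than $\epsilon$. The cells of $CL$ and $CL'$ are the apex and the products $\sigma\times\iota$, where $\iota\neq\{1\}$ is a cell of $[0,1]$. Label such a product by the label of $\sigma$ together with $\iota$, and give the apex a label of its own. Let $\tau:C_*(L')\to C_*(L)$ be as before. As $\tau$ preserves the augmentation, $\tau\otimes\mathrm{id}$ induces a chain map $C_*(CL')\to C_*(CL)$, which preserves the augmentation and the labels.

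The cone $CL$ is acyclic, so Lemma \ref{trace} provides a point $z\in CL$. The heights of $z$ and $h(z)$ lie in one closed interval of the subdivision. Therefore the heights of $\tilde\jmath(z)$ and $F(\tilde\jmath(z))$ differ by at most $2\epsilon$. If one of them is at least $1-\epsilon$, both are at least $1-3\epsilon$. Otherwise neither $z$ nor $h(z)$ is the apex, and (L) shows that the coordinates of $\tilde\jmath(z)$ and $F(\tilde\jmath(z))$ in each factor of $P$ are within $6\epsilon$ of each other. Letting $\epsilon$ tend to $0$, we obtain a fixed point of $F$ by compactness.
\end{proof}

\end{document}
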